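\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\MProj}{MultiProj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\br}{br}

\newtheorem{headthm}{Theorem}
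\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Relative mixed multiplicities without blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Cid-Ruiz's theorems on relative mixed multiplicities:
they exist, they decrease to mixed Buchsbaum--Rim multiplicities, and their
vanishing detects finite and finite birational morphisms. The proofs use one
filtration and two comparisons with Hilbert--Samuel functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mm)$ be a Noetherian local ring, and consider standard $\NN^p$-graded
algebras $A\subseteq B$ with $A_\zero=B_\zero=R$ such that every
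$B_{\ee_i}/A_{\ee_i}$ has finite length. For a tuple $\bt\in\ZZ_+^p$ of positive
integers and $\bn\ge\bt-\one$, put
\[
\lambda_\bt(\bn)\;=\;\ell_R\big(B_\bn/A_{\bn-\bt+\one}B_{\bt-\one}\big).
\]
When $p=1$, these functions define the \emph{relative multiplicities} of Simis,
Ulrich and Vasconcelos \cite{SUV}, whose stable value is the generalized
Buchsbaum--Rim multiplicity of Kleiman and Thorup \cite{KT1}. The case $\bt=\one$
was studied by Kirby and Rees \cite{KR}, and goes back to Amao \cite{Amao} for
Rees algebras of ideals. Cid-Ruiz \cite{CR} treated all $p$ and $\bt$. Our purpose
is to give elementary proofs of the two main theorems of \cite{CR}. The first is
an existence statement. Write $X=\MProj(B)$ and $r=\dim(X)$.

\begin{headthm}[{\cite[Theorem A]{CR}}]\label{thmA}
For each $\bt\in\ZZ_+^p$ there is a polynomial $P_\bt$ such that
$\lambda_\bt(\bn)=P_\bt(\bn)$ for $\bn\gg\zero$. It satisfies $\deg(P_\bt)\le r$,
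and its normalized leading coefficients lie in $\NN$.
\end{headthm}

The \emph{relative mixed multiplicities} $e_\bt(\beta;A,B)\in\NN$ are then
defined by
\[
P_\bt(\bn)\;=\;\sum_{|\beta|=r}e_\bt(\beta;A,B)\,\frac{\bn^\beta}{\beta!}
\;+\;(\text{terms of degree}<r).
\]
They are nonincreasing in $\bt$, and for $\bt\gg\zero$ they take a constant value
$e_\infty(\beta;A,B)$, which is a mixed Buchsbaum--Rim multiplicity. We reprove
these facts in Proposition~\ref{prop:stable}.

\medskip

In \cite{CR}, the polynomial $P_\bt$ is obtained from a sum of two polynomials in
$2p$ variables. One comes from a multigraded version of the joint blow-up of
Kleiman and Thorup \cite{KT2}, by way of intersection theory and cohomology
vanishing. The other comes from a second blow-up construction, and monotonicity
requires an additivity theorem for mixed $j$-multiplicities.

Our proof has two steps. First, a filtration shows that $\lambda_\bt$ is itself
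the Hilbert function of a finitely generated multigraded module. Second, the
degree of $P_\bt$ can therefore be read on the diagonal, where it is bounded by a
Hilbert--Samuel function at the vertex of the cone over $X$. The Buchsbaum--Rim
polynomial is not an ingredient. It is the case $\bt=\one$ of the first step, for
a pair of $\NN^{2p}$-graded algebras.

\medskip

The second theorem concerns the morphism
\[
f:\;U=X\setminus V_+(A_{++}B)\;\longrightarrow\;Y=\MProj(A)
\]
induced by the inclusion. Whenever we write $f:X\to Y$, it is part of the
assertion that $U=X$.

\begin{headthm}[{\cite[Theorem B]{CR}}]\label{thmB}
The following implications hold.
\begin{enumerate}
\item[\rm(i)] If $f:X\to Y$ is finite, then $e_\infty(\beta;A,B)=0$ whenever
$|\beta|=r$.
\item[\rm(ii)] If $f:X\to Y$ is finite and birational, then $e_\one(\beta;A,B)=0$
whenever $|\beta|=r$.
\end{enumerate}
When $B$ is equidimensional and catenary, both implications can be reversed.
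\end{headthm}

For the reverse implications we only use that $\dim(\OO_{X,x})=r$ at all closed
points $x\in X$.

\medskip

Several of the ideas are old. Our filtration is, up to reindexing, the one behind
the ring $\gr_{A_+B}(B)$ of \cite{SUV}, and it also occurs inside the construction
of \cite[\S4]{CR}. What we observe is that it suffices by itself, for all $p$ and
$\bt$. Restriction to the diagonal is used in \cite{KR} and \cite{CR}. For
Theorem~\ref{thmB}(i) we keep the strategy of \cite[\S6]{CR}, inspired there by
Rees \cite{Rees1,Rees2}, of comparing with the local ring at a base point. We make
the comparison by an explicit surjection, and we prove part (ii) without the
results of \cite{SUV} quoted in \cite{CR}. Related algebraic treatments are Katz's
proof of Rees' theorem for modules \cite{Katz}, and the construction by Katz,
Kodiyalam and Verma \cite[\S7]{KKV} of the joint Buchsbaum--Rim polynomial for
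submodules of finite colength in free modules.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:filtration} lists the standard facts we need and introduces the
filtration. Theorem~\ref{thmA} and the stabilization are proved in
Section~\ref{sec:relative}, and Theorem~\ref{thmB} in
Section~\ref{sec:applications}.

\medskip
\noindent\textbf{Notation.}
Tuples are compared coordinatewise, $\ee_1,\dots,\ee_p$ are the unit vectors,
$\one=(1,\dots,1)$, and $|\bn|=n_1+\dots+n_p$. The symbol $\bn\gg\zero$ means that
all $n_i$ are large. A graded algebra is \emph{standard} if it is generated over
its degree zero part by finitely many elements of degrees $\ee_1,\dots,\ee_p$. The
ideals $B_+$ and $B_{++}$ are generated by $\sum_iB_{\ee_i}$ and by $B_\one$, and
the points of $\MProj(B)$ are the graded primes not containing $B_{++}$. Length
over $R$ is denoted by $\ell_R$. The \emph{normalized leading coefficients} of a
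polynomial $P$ are the coefficients of $\bn^\beta/\beta!$ with $|\beta|=\deg(P)$,
where $\deg$ is the total degree. We set $\deg(0)=\dim(\emptyset)=-\infty$.

\section{A filtration}\label{sec:filtration}

In this section we realize $\lambda_\bt$ as a Hilbert function. The following
data remain fixed for the rest of the paper.

\begin{setup}\label{setup}
Let $A\subseteq B$ be as in the introduction, and let $\kappa=R/\mm$. Choose
$c\ge1$ with $\mm^cB_{\ee_i}\subseteq A_{\ee_i}$ for all $i$. Multiplying these
inclusions gives
\begin{equation}\label{eq:kill}
\mm^{c|\bn|}B_\bn\;\subseteq\;A_\bn\qquad\text{for all }\bn\in\NN^p.
\end{equation}
\end{setup}

Apart from basic commutative algebra and scheme theory, we use three classical
results.

\begin{enumerate}
\item[(F1)] If $N$ is a finitely generated graded module over a standard
$\NN^p$-graded algebra over an Artinian local ring, then the length of $N_\bn$ is
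a polynomial for $\bn\gg\zero$. This polynomial has degree
$\dim(\Supp(\widetilde N))$, and its normalized leading coefficients lie in $\NN$
(\cite[\S4]{HHRT}).
\item[(F2)] If $(\OO,\nn)$ is a Noetherian local ring, then the length of
$\OO/\nn^k$ is a polynomial of degree $\dim(\OO)$ for $k\gg0$
(\cite[Theorem 13.4]{Mat}).
\item[(F3)] If $D$ is a standard $\NN$-graded algebra over $(R,\mm)$, then
$\dim(D)=\HT(\mm+D_+)$. If $\Proj(D)\ne\emptyset$, then
$\dim\big(D/(0:D_+^\infty)\big)=\dim(\Proj(D))+1$
(\cite[\S1.5]{BH}, \cite[\S1]{Hyry}).
\end{enumerate}

The leading coefficients of a polynomial $P$ as in (F1) cannot cancel on the
diagonal, so
\begin{equation}\label{eq:diag}
\deg(P)\;=\;\deg_k P(k,\dots,k).
\end{equation}

\begin{proposition}\label{prop:filtration}
Let $\bs\in\NN^p$. There is a finitely generated graded module $N$ over a standard
$\NN^p$-graded $R/\mm^c$-algebra such that
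\[
\ell_R(N_\bn)\;=\;\ell_R\big(B_\bn/A_{\bn-\bs}B_\bs\big)
\qquad\text{for all }\bn\ge\bs.
\]
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_m$ be homogeneous generators of the $R$-module
$\sum_iB_{\ee_i}$, and put $V=R+Ry_1+\dots+Ry_m$. The graded $A$-submodules
$F_k=V^kAB_\bs$ of $B$ form an increasing chain. Set
\[
N\;=\;\bigoplus_{k\ge1}F_k/F_{k-1},
\]
with the $\NN^p$-grading inherited from $B$. For $\bn\ge\bs$, the degree $\bn$
part of $F_0$ is $A_{\bn-\bs}B_\bs$, and that of $F_k$ is all of
$B_\bn=B_{\bn-\bs}B_\bs$ once $k\ge|\bn-\bs|$. This gives the equality of lengths.

Let a variable $Y_j$, of the same degree as $y_j$, act on $N$ by the maps
$F_k/F_{k-1}\to F_{k+1}/F_k$ given by multiplication by $y_j$. Since
$F_{k+1}=F_k+\sum_jy_jF_k$, the module $N$ is generated over $A[Y_1,\dots,Y_m]$
by the finitely generated $A$-module $F_1/F_0$. Finally, $\mm^cV\subseteq A$
implies $\mm^cF_k\subseteq F_{k-1}$ for $k\ge1$. So $N$ is a finitely generated
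graded module over $(A/\mm^cA)[Y_1,\dots,Y_m]$.
\end{proof}

\section{Relative mixed multiplicities}\label{sec:relative}

We now bound the degree of $P_\bt$ and study its dependence on $\bt$. If
$X=\emptyset$, then $B_\bn=0$ for $\bn\gg\zero$ and all our statements are trivial,
so we exclude this case.

\begin{setup}\label{setup:diag}
Keep Setup~\ref{setup} and assume $X\neq\emptyset$. Let $S\subseteq T$ be the
standard $\NN$-graded algebras with $S_k=A_{k\one}$ and $T_k=B_{k\one}$. The Segre
embedding identifies $X$ with $\Proj(T)$, $Y$ with $\Proj(S)$, and $f$ with the
morphism on $U=X\setminus V_+(S_1T)$ induced by $S\subseteq T$.
\end{setup}

\begin{lemma}\label{lem:upper}
We have $\ell_R(T_k/S_k)=O(k^r)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:filtration} with $\bs=\zero$ and (F1), this length is
eventually a polynomial $q(k)$. Let $\fN=\mm+T_+$. Given $K\ge1$, put
$j=(cp+1)K$. For $k\le K$, the degree $k$ part of $\fN^j$ is $\mm^{j-k}T_k$, which
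lies in $S_k$ by \eqref{eq:kill}.

The ring $\overline T=T/(0:T_+^\infty)$ agrees with $T$ in all degrees $k\ge k_0$,
for some $k_0$, and it has dimension $r+1$ by (F3). Applying (F2) to
$\overline T_\fN$, whose residue field is $\kappa$, we get
\[
\sum_{k=k_0}^{K}\ell_R(T_k/S_k)
\;\le\;\ell_R\big(\overline T/\fN^{(cp+1)K}\overline T\big)\;=\;O(K^{r+1}).
\]
If $q\ne0$, the left side grows like $K^{\deg(q)+1}$. Hence $\deg(q)\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $\bs=\bt-\one$. Proposition~\ref{prop:filtration} and (F1) give the polynomial
$P_\bt$ and show that its normalized leading coefficients lie in $\NN$. Since
$A_\bn\subseteq A_{\bn-\bs}B_\bs$, we have
$0\le\lambda_\bt(k\one)\le\ell_R(T_k/S_k)$ for $k\gg0$. Thus $\deg(P_\bt)\le r$ by
Lemma~\ref{lem:upper} and \eqref{eq:diag}.
\end{proof}

The same tools give the behavior in $\bt$; compare \cite[Lemma 5.4]{CR}.

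\begin{proposition}\label{prop:stable}
Let $\beta\in\NN^p$ with $|\beta|=r$.
\begin{enumerate}
\item[\rm(i)] If $\bt\le\bt'$, then $e_\bt(\beta;A,B)\ge e_{\bt'}(\beta;A,B)$.
\item[\rm(ii)] For $\bv,\bn\gg\zero$, the length $\ell_R(B_{\bv+\bn}/A_\bn B_\bv)$
is a polynomial $Q(\bv,\bn)$ with $\deg(Q)\le r$.
\item[\rm(iii)] For $\bt\gg\zero$, the number $e_\bt(\beta;A,B)$ is the coefficient
of $\bn^\beta/\beta!$ in $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $\bs=\bt-\one$ and $\bs'=\bt'-\one$. The finitely generated graded
$A$-module $L=(AB_{\bs'}+AB_\bs)/AB_\bs$ is killed by a power of $\mm$, because
$\mm^{c|\bs'-\bs|}B_{\bs'}\subseteq A_{\bs'-\bs}B_\bs$ by \eqref{eq:kill}. For
$\bn\ge\bs'$ we have $L_\bn=A_{\bn-\bs'}B_{\bs'}/A_{\bn-\bs}B_\bs$. So
$P_\bt-P_{\bt'}$ is the Hilbert polynomial of $L$. It has degree at most $r$, and
by (F1) its coefficients in degree $r$ are nonnegative.

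(ii) Consider the standard $\NN^{2p}$-graded $R$-algebras
\[
\bigoplus_{\bv,\bn\in\NN^p}A_\bn B_\bv
\;\subseteq\;\bigoplus_{\bv,\bn\in\NN^p}B_{\bv+\bn},
\]
with multiplication induced by that of $B$. The quotient is $0$ in degree
$(\ee_i,\zero)$ and $B_{\ee_i}/A_{\ee_i}$ in degree $(\zero,\ee_i)$, so this pair
satisfies Setup~\ref{setup}. Proposition~\ref{prop:filtration} with $\bs=\zero$
and (F1) produce $Q$. For $k\gg0$,
\[
Q(k\one,k\one)\;=\;\ell_R(T_{2k}/S_kT_k)\;\le\;\ell_R(T_{2k}/S_{2k}),
\]
so $\deg(Q)\le r$ by Lemma~\ref{lem:upper} and \eqref{eq:diag}.

(iii) For each fixed $\bv\gg\zero$, we have $Q(\bv,\bn)=P_{\bv+\one}(\bn+\bv)$ as
polynomials in $\bn$. Compare the coefficients of $\bn^\beta$. On the left this
coefficient does not depend on $\bv$, because $\deg(Q)\le r=|\beta|$.
\end{proof}

\begin{remark}
The coefficient in (iii) is the mixed Buchsbaum--Rim multiplicity
$\br_\beta(A_{\ee_1},\dots,A_{\ee_p};B)$, in its definition by lengths
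\cite[Definition 2.6]{CR}. So $e_\infty(\beta;A,B)$ exists and equals this
multiplicity. The description of $\br_\beta$ as an intersection number
\cite[Theorem 2.5]{CR} is a separate statement, which we neither use nor reprove.
\end{remark}

\section{Applications}\label{sec:applications}

In this section we prove Theorem~\ref{thmB}, keeping Setup~\ref{setup:diag}. We
call $f:X\to Y$ \emph{birational} if it is an isomorphism over a dense open subset
of $Y$ whose preimage is dense in $X$. We prove the reverse implications under
the condition
\begin{equation}\label{eq:star}
\dim(\OO_{X,x})=r\quad\text{for every closed point }x\in X. \tag{$*$}
\end{equation}

The first two lemmas use an affine chart. Let $x\in X$ be a closed point, with
graded prime $\pp\subset B$. Choose $g_i\in B_{\ee_i}\setminus\pp$ for each $i$,
and put $g=g_1\cdots g_p$. Then $B_g$ is the Laurent polynomial ring
$C[g_1^{\pm1},\dots,g_p^{\pm1}]$ over its degree zero part $C$, and
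$\pp B_g=\nn B_g$, where $\nn\subset C$ is the maximal ideal with
$C_\nn=\OO_{X,x}$. As $X$ is proper over $R$, the point $x$ lies over $\mm$, and
$C/\nn$ is a finite extension of $\kappa$.

\begin{lemma}[{cf.\ \cite[Lemma 6.6]{CR}}]\label{lem:catenary}
If $B$ is equidimensional and catenary, then \eqref{eq:star} holds.
\end{lemma}

\begin{proof}
Let $\MM=\mm+B_+$. The ring $B/\pp$ is a finitely generated $\kappa$-domain with
localization $(C/\nn)[g_1^{\pm1},\dots,g_p^{\pm1}]$, so $\HT(\MM/\pp)=p$. A
minimal prime $\qq\subseteq\pp$ of $B$ is graded, and (F3) for the total degree
gives $\HT(\MM/\qq)=\dim(B/\qq)=\dim(B)$. Since $B$ is catenary,
$\HT(\pp/\qq)=\dim(B)-p$ for every such $\qq$. Hence
$\dim(\OO_{X,x})=\HT(\nn)=\HT(\pp)=\dim(B)-p$. This number is the same for all
closed points $x$, so it equals $\dim(X)$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $x\in X\setminus U$ is a closed point, then $\deg(P_\bt)\ge\dim(\OO_{X,x})$ for
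every $\bt\in\ZZ_+^p$.
\end{lemma}

\begin{proof}
Let $\varphi:B\to C$ be the $R$-algebra map sending $b\in B_\bn$ to
$b/g_1^{n_1}\cdots g_p^{n_p}$. The $R$-modules $C_k=\varphi(B_{k\one})$ increase
with $k$, exhaust $C$, and satisfy $C_kC_l=C_{k+l}$. Choose $d\ge1$ so large that
$C=C_d+\nn$ and that $E=C_d\cap\nn$ generates $\nn$. Then
\[
\nn^k\;=\;E^k(C_d+\nn)\;\subseteq\;C_{(k+1)d}+\nn^{k+1},
\]
and induction gives $C=C_{kd}+\nn^k$ for all $k\ge1$.

Put $\bs=\bt-\one$. Since $\varphi(g_i)=1$, the image of $B_{kd\one+\bs}$ contains
$C_{kd}$. Since $x\notin U$, we have $\varphi(A_\one)\subseteq\nn$, and so
$\varphi(A_{kd\one}B_\bs)\subseteq\nn^k$. Thus $\varphi$ induces a surjection
\[
B_{kd\one+\bs}/A_{kd\one}B_\bs\;\twoheadrightarrow\;C/\nn^k .
\]
Therefore $\lambda_\bt(kd\one+\bs)$ is at least the length of $C_\nn/\nn^kC_\nn$
over $C_\nn$, and (F2) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:finite}
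Suppose that $U=X$. Then $f$ is finite and surjective, and $P_\bt=0$ for some
$\bt$. Moreover, there is a closed subset $W$ of the closed fiber of $Y$ with
$\dim(W)=\deg(P_\one)$ such that $Y\setminus W$ is the largest open set over which
$f$ is an isomorphism.
\end{lemma}

\begin{proof}
As $V_+(S_1T)=\emptyset$, we have $T_{v+1}=S_1T_v$ for some $v\ge0$, and so
$T_k=S_{k-v}T_v$ for all $k\ge v$. For $\bt=(v+1)\one$ this says that
$\lambda_\bt(k\one)=0$, and \eqref{eq:diag} gives $P_\bt=0$.

It also shows that $T$ is a finite $S$-module. Hence $f$ is finite and surjective,
$\OO_Y\subseteq f_*\OO_X$, and $f_*\OO_X/\OO_Y$ is the sheaf associated to $T/S$.
Let $W$ be its support, so that $Y\setminus W$ is the largest open set over which
$f$ is an isomorphism. The finite $S$-module $T/S$ is killed by a power of $\mm$,
by \eqref{eq:kill}. So $W$ lies in the closed fiber, and (F1) and \eqref{eq:diag}
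give $\dim(W)=\deg_kP_\one(k\one)=\deg(P_\one)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{lem:catenary}, it suffices to prove the reverse implications under
\eqref{eq:star}.

(i) If $U=X$, then some $P_\bt$ is zero by Lemma~\ref{lem:finite}, and all
$e_\infty(\beta;A,B)$ vanish by Proposition~\ref{prop:stable}(i). Conversely,
assume \eqref{eq:star} and that all $e_\infty(\beta;A,B)$ vanish. Then
$\deg(P_\bt)<r$ for $\bt\gg\zero$. By Lemma~\ref{lem:lower}, the closed set
$X\setminus U$ has no closed point, so it is empty. By Lemma~\ref{lem:finite},
$f$ is finite.

(ii) If $f:X\to Y$ is finite and birational, then $W$ contains no generic point
of $Y$. Hence $\deg(P_\one)=\dim(W)<\dim(Y)=r$, and all $e_\one(\beta;A,B)$ vanish.

Conversely, assume \eqref{eq:star} and that all $e_\one(\beta;A,B)$ vanish. By
Proposition~\ref{prop:stable}(i) and part (i), $f:X\to Y$ is finite. By
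Lemma~\ref{lem:finite}, $f^{-1}(W)$ lies in the closed fiber of $X$ and has
dimension less than $r$. Suppose that it contains a nonempty open subset $\Omega$
of $X$. The closed fiber is of finite type over $\kappa$, so $\Omega$ contains a
closed point $x$ of $X$. Then $\dim(\OO_{X,x})\le\dim(\Omega)<r$, contrary to
\eqref{eq:star}. Thus $f^{-1}(Y\setminus W)$ is dense in $X$, and its image
$Y\setminus W$ is dense in $Y$ because $f$ is surjective. So $f$ is birational.
\end{proof}

\begin{remark}
The forward implication in (ii) used only that $f$ is an isomorphism over the
generic points of $Y$, so Theorem~\ref{thmB} also holds with that weaker meaning of
birationality. Condition \eqref{eq:star} is strictly weaker than the hypothesis on
$B$. For instance, it holds for $p=1$ and $B=R[z]$ over any Noetherian local ring
$R$, since then $X=\Spec(R)$.
\end{remark}

\end{document}
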